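\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cb}{\mathrm{cb}}
\newcommand{\vN}{\mathrm{vN}}
\newcommand{\cl}{\mathcal}
\newcommand{\Sone}{\mathcal{S}_1}
\newcommand{\Stwo}{\mathcal{S}_2}
\newcommand{\Sch}{\mathfrak{S}}
\newcommand{\Sconv}{\mathfrak{S}_{\mathrm{conv}}^{\mathrm{id}}}
\newcommand{\Mr}{\mathrm{M}_{\mathrm{cb}}^{r}}
\newcommand{\btens}{\mathbin{\overline{\otimes}}}
\newcommand{\projtens}{\mathbin{\widehat{\otimes}}}
\newcommand{\ip}[2]{\left\langle #1 , #2 \right\rangle}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title[Central and convolution multipliers]{Central and convolution multipliers: two short proofs}
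\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give short proofs of the two characterisation theorems of McKee, Pourshahami, Todorov and Turowska for operator-valued multipliers. Central Schur multipliers are identified with bilinear multipliers into the trace class by computing the norm of one trilinear form in two ways. Their Grothendieck-type factorisation then follows from the scalar case by measurable selection. Convolution multipliers are identified, completely isometrically, with the right completely bounded multipliers of $L^1(G)\projtens A(G)$ by means of a single unitary conjugation, which shows that an equivariant multiplier of a crossed product does not depend on the action.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A Schur multiplier is a function $\psi$ on a product $X\times Y$ of measure spaces such that multiplication of integral kernels by $\psi$ is bounded in the operator norm. By a theorem going back to Grothendieck \cite{Gro53}, these are the functions of the form $\ip{v(x)}{w(y)}$, with $v$ and $w$ bounded and Hilbert space valued. Their invariant counterparts on a locally compact group $G$, the Herz--Schur multipliers \cite{He74}, are the completely bounded multipliers of the Fourier algebra $A(G)$ \cite{BoFe84}, and are a basic tool in the study of approximation properties \cite{CaHa85}.

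Versions of both notions with values in the completely bounded maps on a $C^*$-algebra were introduced by McKee, Todorov and Turowska \cite{mtt}. Two classes of these were characterised by McKee, Pourshahami, Todorov and Turowska \cite{mptt}, whose results we number as in the arXiv version. They showed that the central Schur $C_0(Z)$-multipliers are the bilinear Schur multipliers into the trace class \cite[Theorem 3.6]{mptt}. They also showed that the weak* extendible convolution multipliers of $G$ are the right completely bounded multipliers of $L^1(G)\projtens A(G)$ \cite[Theorem 4.4]{mptt}. In this paper we give direct proofs of both theorems, including their statements about norms.

The original proof of the first theorem passes through the weak* Haagerup tensor product, the dilation theorem of \cite{mtt}, and the factorisation theorem of Coine, Le Merdy and Sukochev \cite{CleMS}. The last of these is a substantial result; another route to it \cite{ltt} uses the Sinclair--Smith theorem on bilinear maps into injective von Neumann algebras. Here the four conditions of \cite[Theorem 3.6]{mptt} are shown to be equivalent without any factorisation or dilation, by interchanging two suprema. This is a measurable version of the duality argument given for matrices by Coine, Le Merdy, Potapov, Sukochev and Tomskova \cite[Theorem 6]{CLPST}. We then deduce the factorisation from Grothendieck's scalar theorem by von Neumann's selection theorem, the usual device of reduction theory. As a by-product we obtain a short proof of the theorem of \cite{CleMS} in its form for integral kernels.

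The original proof of the second theorem uses transference to Schur multipliers, a dilation, the extension theorem of Junge, Neufang and Ruan \cite{jnr}, and results on supports and slice maps. In the abelian case there is another proof, by McKee \cite{McK}, based on transference and Takai duality. We show instead that a multiplier which commutes with two actions of $G$ has the same matrix norms on both crossed products. The statement is symmetric, so one computation proves both implications, and the theorem is the case where one of the actions is trivial. The unitary in that computation is the one from Fell's absorption principle. Its use for multipliers goes back to De Canni\`ere and Haagerup \cite{CaHa85}, and related embeddings appear in \cite{jnr} and \cite{McK}. Beyond general facts on von Neumann algebras, we need only Wendel's description of the multipliers of $L^1(G)$.

The paper is arranged as follows. Section~\ref{s_prelim} fixes notation and states the classical results that we quote. Central multipliers are treated in Section~\ref{s_central} and convolution multipliers in Section~\ref{s_conv}. These two sections are independent of each other, and no result of \cite{mptt}, \cite{mtt}, \cite{CleMS} or \cite{jnr} is used in either.

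\section{Preliminaries}\label{s_prelim}

\subsection{General background}

\subsubsection{Measure spaces}
Throughout, $(X,\mu)$ and $(Y,\nu)$ are standard $\sigma$-finite measure spaces, $Z$ is a second countable locally compact Hausdorff space, and $m$ is a Radon measure on $Z$ with full support. We write $dx$, $dy$ and $dz$ for integration against these measures. If $(A_z)_{z\in Z}$ is a bounded, weakly measurable family of operators between separable Hilbert spaces $\cl H$ and $\cl L$, then the decomposable operator $(A\xi)(z)=A_z\xi(z)$ from $L^2(Z,\cl H)$ to $L^2(Z,\cl L)$ has norm $\esssup_z\|A_z\|$.

We use von Neumann's selection theorem in the following form \cite[Theorems 18.1 and 21.10]{Kec}.

\begin{theorem}\label{th_sel}
Let $E$ be a Polish space and $R\subseteq Z\times E$ a Borel set whose section over $z$ is non-empty for almost all $z$. There is a Borel map $s:Z\to E$ such that $(z,s(z))\in R$ for almost all $z$.
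\end{theorem}

\subsubsection{Operator spaces}
We write $\otimes$, $\btens$ and $\projtens$ for the minimal, the normal spatial and the operator space projective tensor product \cite{EfRu00}. An $n\times n$ matrix of completely bounded maps on an operator space $V$ is normed as a map from $V$ to $M_n(V)$. A normal completely bounded map $\Phi$ on a von Neumann algebra $M$ has a normal amplification $\Phi\otimes\id$ on $M\btens\cl B(\cl L)$ with the same completely bounded norm. An injective normal $*$-homomorphism is a complete isometry and a weak* homeomorphism onto its range, which is weak* closed.

\subsubsection{The trace and Hilbert--Schmidt classes}
Let $\Sone(X,Y)$, $\Stwo(X,Y)$ and $\cl K$ be the trace class, the Hilbert--Schmidt and the compact operators from $L^2(X)$ to $L^2(Y)$. For $k\in L^2(Y\times X)$, let $T_k\in\Stwo(X,Y)$ be the operator with kernel $k$. Trace duality states that, for $g\in L^2(Y\times X)$,
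\begin{equation}\label{eq_trace}
\|T_g\|_1=\sup\left\{\Big|\iint g(y,x)k(y,x)\,dx\,dy\Big| : k\in L^2(Y\times X),\ \|T_k\|\le 1\right\},
\end{equation}
both sides being infinite if $T_g$ is not of trace class.

\subsubsection{Crossed products}
Let $G$ be a locally compact group, $\lambda$ its left regular representation and $M\subseteq\cl B(\cl H)$ a von Neumann algebra. A bounded, strongly continuous function $b:G\to M$ acts on $L^2(G,\cl H)$ by $(b\xi)(t)=b(t)\xi(t)$, and we regard it as an element of $M\btens\cl B(L^2(G))$. If $\Psi$ is a normal completely bounded map from $M$ into a von Neumann algebra, and $\Psi\circ b$ is also strongly continuous, then
\begin{equation}\label{eq_point}
(\Psi\otimes\id)(b)=\Psi\circ b .
\end{equation}
Indeed, the slices of both sides by a vector functional $\omega_{f,g}$ on $\cl B(L^2(G))$ equal $\int_G\Psi(b(t))f(t)\overline{g(t)}\,dt$.

An \emph{action} of $G$ on $M$ is a point-weak* continuous homomorphism $\alpha:G\to\mathrm{Aut}(M)$. The map $(t,a)\mapsto\alpha_t(a)$ is then jointly continuous for the strong topology on bounded subsets of $M$. Let $\pi_\alpha(a)$ be the function $t\mapsto\alpha_{t^{-1}}(a)$, and let $u_r=1\otimes\lambda_r$. Then $\pi_\alpha$ is an injective normal unital $*$-homomorphism, and $u_r\pi_\alpha(a)u_r^*=\pi_\alpha(\alpha_r(a))$. The crossed product $M\rtimes_\alpha G\subseteq M\btens\cl B(L^2(G))$ is the weak* closed span of the operators $\pi_\alpha(a)u_r$. For the trivial action it equals $M\btens\vN(G)$. See \cite[Section X.1]{Tak} for these facts.

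\subsection{Multipliers}

\subsubsection{Schur multipliers}
For a bounded measurable function $\psi$ on $X\times Y$, set $(\psi\cdot k)(y,x)=\psi(x,y)k(y,x)$ and $S_\psi(T_k)=T_{\psi\cdot k}$. Let $\|\psi\|_\Sch=\|S_\psi\|_\cb\in[0,\infty]$, where $\Stwo(X,Y)$ is regarded as a subspace of $\cl K$. If this number is finite, $\psi$ is called a \emph{Schur multiplier}, and $S_\psi$ extends to $\cl K$. The following is the scalar theorem of Grothendieck, Haagerup and Peller; see \cite[Section 3.2]{Spr}, and \cite[Theorem 5.1]{Pis} for the discrete case.

\begin{theorem}\label{th_gro}
If $\|\psi\|_\Sch\le C<\infty$, there are measurable functions $v:X\to\ell^2$ and $w:Y\to\ell^2$, essentially bounded by $\sqrt C$, such that $\psi(x,y)=\ip{v(x)}{w(y)}$ almost everywhere.
\end{theorem}

\subsubsection{Herz--Schur multipliers}\label{sss_hs}
Let $\alpha$ be an action of $G$ on $M$, and let $F=(F(r))_{r\in G}$ be a family of normal completely bounded maps on $M$. We call $F$ an \emph{$\alpha$-multiplier} if there is a normal completely bounded map $S_F^\alpha$ on $M\rtimes_\alpha G$, necessarily unique, such that
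\begin{equation}\label{eq_hs}
S_F^\alpha\big(\pi_\alpha(a)u_r\big)=\pi_\alpha\big(F(r)(a)\big)u_r,\quad a\in M,\ r\in G.
\end{equation}

Let $A\subseteq M$ be a weak* dense $C^*$-subalgebra, invariant under $\alpha$ and all $F(r)$, on which $\alpha$ is point-norm continuous. As in \cite{mptt}, suppose that $G$ is discrete, or that $G$ is second countable and $A$ is separable. By normality it suffices to require (\ref{eq_hs}) for $a\in A$. Thus the $\alpha$-multipliers are what \cite{mptt} calls Herz--Schur $\id$-multipliers of $(A,G,\alpha)$.

In \cite{mptt}, norms are computed on the reduced crossed product $A\rtimes_{\alpha,r}G$, and this makes no difference. Indeed, by (\ref{eq_hs}), the function $r\mapsto F(r)(a)$ is bounded and weak* continuous, hence measurable as an $A$-valued function for $a\in A$. By normality, $S_F^\alpha$ restricts on $A\rtimes_{\alpha,r}G$ to the usual multiplier
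\[
\int_G\pi_\alpha(f(r))u_r\,dr\ \mapsto\ \int_G\pi_\alpha\big(F(r)(f(r))\big)u_r\,dr,\quad f\in L^1(G,A).
\]
By Kaplansky's density theorem, this restriction preserves all matrix norms.

Let $M(G)$ be the measure algebra of $G$. We recall Wendel's theorem \cite{Wen}.

\begin{theorem}\label{th_wen}
A bounded operator $T$ on $L^1(G)$ satisfies $T(f*g)=f*Tg$ for all $f,g$ if and only if $Tg=g*\sigma$ for some $\sigma\in M(G)$. The measure $\sigma$ is unique, and $\|T\|=\|\sigma\|$.
\end{theorem}

\subsection{Preliminary results}

The next lemma is well known. We include its proof, which is due to Smith \cite{Smi}.

\begin{lemma}\label{l_smith}
For every bounded measurable function $\psi$ on $X\times Y$,
\[
\|\psi\|_\Sch=\sup\{\|S_\psi(T_k)\|:\|T_k\|\le1\}.
\]
\end{lemma}

\begin{proof}
Let $T=(T_{ij})\in M_n(\Stwo(X,Y))$ be a contraction, and let $\xi\in L^2(X)^n$ and $\eta\in L^2(Y)^n$ be unit vectors. Write $\xi_j=a_j\xi_0$, where $\xi_0=(\sum_j|\xi_j|^2)^{1/2}$ and $\sum_j|a_j|^2\le1$. Write $\eta_i=b_i\eta_0$ in the same way. Since $S_\psi$ is a bimodule map over the multiplication operators,
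\[
\sum_{i,j}\ip{S_\psi(T_{ij})\xi_j}{\eta_i}=\Big\langle S_\psi\Big(\sum_{i,j}M_{b_i}^*T_{ij}M_{a_j}\Big)\xi_0,\eta_0\Big\rangle .
\]
Here $\xi_0$ and $\eta_0$ are unit vectors and $\sum_{i,j}M_{b_i}^*T_{ij}M_{a_j}$ is a Hilbert--Schmidt contraction. Thus $\|S_\psi\|_\cb\le\|S_\psi\|$.
\end{proof}

\section{Central multipliers}\label{s_central}

Let $\varphi:X\times Y\times Z\to\CC$ be a bounded measurable function, continuous in the $Z$-variable, and write $\varphi_z=\varphi(\cdot,\cdot,z)$. We identify $\cl K\otimes C_0(Z)$ with $C_0(Z,\cl K)$. A kernel $k\in L^2(Y\times X,C_0(Z))$ defines the element $T_k:z\mapsto T_{k(\cdot,\cdot)(z)}$ of this space. Setting $(\varphi\cdot k)(y,x)=\varphi(x,y,\cdot)k(y,x)$ and $S_\varphi(T_k)=T_{\varphi\cdot k}$, we have
\begin{equation}\label{eq_fibre}
S_\varphi(T_k)(z)=S_{\varphi_z}(T_k(z)),\quad z\in Z.
\end{equation}
The function $\varphi$ also defines a bilinear map
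\[
\Lambda_\varphi:\Stwo(Z,Y)\times\Stwo(X,Z)\to\Stwo(X,Y),
\]
where $\Lambda_\varphi(T_\eta,T_\xi)$ is the operator with kernel
\[
(y,x)\mapsto\int_Z\varphi(x,y,z)\,\eta(y,z)\,\xi(z,x)\,dz .
\]
By the Cauchy--Schwarz inequality, $\|\Lambda_\varphi(T_\eta,T_\xi)\|_2\le\|\varphi\|_\infty\|\eta\|_2\|\xi\|_2$. Let
\[
\|\Lambda_\varphi\|_{\Sone}=\sup\big\{\|\Lambda_\varphi(T_\eta,T_\xi)\|_1:\|\xi\|_2,\|\eta\|_2\le1\big\}\in[0,\infty].
\]

\begin{definition}
The function $\varphi$ is a \emph{central Schur $C_0(Z)$-multiplier} if $S_\varphi$ is completely bounded, in which case we set $\|\varphi\|_\Sch=\|S_\varphi\|_\cb$. It is an \emph{operator $\Sone$-multiplier} if $\Lambda_\varphi$ takes values in $\Sone(X,Y)$.
\end{definition}

\begin{remark}
The variable integrated out in $\Lambda_\varphi$ has to be the central variable $z$. This is the convention required by the factorisation quoted in \cite[Theorem 3.4]{mptt} and used in the proof of \cite[Theorem 3.6]{mptt}. In the arXiv version of that paper, the displayed definition of $\Lambda_\varphi$ integrates over $Y$, which is a slip in the order of the variables. Read literally, it would make every bounded function an operator $\Sone$-multiplier when $Z$ is a point.
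\end{remark}

The link between the two notions is the following identity, which does not require continuity in $z$.

\begin{lemma}\label{l_swap}
For every bounded measurable function $\varphi$ on $X\times Y\times Z$,
\[
\|\Lambda_\varphi\|_{\Sone}=\sup_{\|T_k\|\le1}\ \esssup_{z\in Z}\|S_{\varphi_z}(T_k)\|,
\]
where $k$ runs over $L^2(Y\times X)$.
\end{lemma}

\begin{proof}
For $k\in L^2(Y\times X)$, $\eta\in L^2(Y\times Z)$ and $\xi\in L^2(Z\times X)$, let
\[
B(k,\eta,\xi)=\iiint\varphi(x,y,z)\,k(y,x)\,\eta(y,z)\,\xi(z,x)\,dx\,dy\,dz .
\]
The integral converges absolutely by the Cauchy--Schwarz inequality. Integrating first in $z$ and using (\ref{eq_trace}), we get
\[
\sup_{\|T_k\|\le1}|B(k,\eta,\xi)|=\|\Lambda_\varphi(T_\eta,T_\xi)\|_1 .
\]
Integrating last in $z$, we get
\[
B(k,\eta,\xi)=\int_Z\ip{S_{\varphi_z}(T_k)\,\xi(z,\cdot)}{\overline{\eta(\cdot,z)}}dz .
\]
This is a matrix coefficient of the decomposable operator with fibres $S_{\varphi_z}(T_k)$, so
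\[
\sup_{\|\xi\|_2,\|\eta\|_2\le1}|B(k,\eta,\xi)|=\esssup_{z\in Z}\|S_{\varphi_z}(T_k)\| .
\]
Both sides of the asserted identity therefore equal the supremum of $|B|$ over all three unit balls.
\end{proof}

Conditions (i)--(iv) below are those of \cite[Theorem 3.6]{mptt}. Condition (v) is the factorisation that \cite{mptt} takes from \cite{CleMS}, and from which its descriptions of general central Schur and Herz--Schur multipliers are derived.

\begin{theorem}\label{th_central}
Let $\varphi:X\times Y\times Z\to\CC$ be a bounded measurable function, continuous in the $Z$-variable. The following are equivalent:
\begin{enumerate}[i.]
\item $\varphi$ is a central Schur $C_0(Z)$-multiplier;
\item every $\varphi_z$ is a Schur multiplier, and $D_\varphi(h)(z)=S_{\varphi_z}(h(z))$ defines a completely bounded map $D_\varphi$ on $C_0(Z,\cl K)$;
\item every $\varphi_z$ is a Schur multiplier, and $\sup_{z\in Z}\|\varphi_z\|_\Sch<\infty$;
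\item $\varphi$ is an operator $\Sone$-multiplier;
\item there are essentially bounded measurable functions $v:X\times Z\to\ell^2$ and $w:Y\times Z\to\ell^2$ such that
\[
\varphi(x,y,z)=\ip{v(x,z)}{w(y,z)}\quad\text{for almost all }(x,y,z).
\]
\end{enumerate}
Moreover, in this case
\[
\|\varphi\|_\Sch=\|D_\varphi\|_\cb=\sup_{z\in Z}\|\varphi_z\|_\Sch=\|\Lambda_\varphi\|_{\Sone}=\min\|v\|_\infty\|w\|_\infty ,
\]
the minimum being taken over all pairs $v,w$ as in {\rm (v)}.
\end{theorem}

\begin{proof}
Let $C=\sup_z\|\varphi_z\|_\Sch\in[0,\infty]$. For $k\in L^2(Y\times X)$, the map $z\mapsto S_{\varphi_z}(T_k)$ is continuous in the Hilbert--Schmidt norm by dominated convergence, and hence in the operator norm.

(i)$\implies$(iii) Given $z$, choose $a\in C_0(Z)$ with $\|a\|=a(z)=1$. By (\ref{eq_fibre}),
\[
\|S_{\varphi_z}(T_k)\|\le\|S_\varphi(T_k\otimes a)\|\le\|\varphi\|_\Sch\|T_k\|,\quad k\in L^2(Y\times X).
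\]
By Lemma~\ref{l_smith}, $C\le\|\varphi\|_\Sch$.

(iii)$\implies$(ii) For $h\in C_0(Z,M_n(\cl K))$ we have $\|S_{\varphi_z}^{(n)}(h(z))\|\le C\|h\|$ for all $z$. Since $D_\varphi$ maps the total set of functions $T_k\otimes a$ into $C_0(Z,\cl K)$, it maps $C_0(Z,\cl K)$ into itself, and $\|D_\varphi\|_\cb\le C$.

(ii)$\implies$(i) By (\ref{eq_fibre}), $S_\varphi$ is a restriction of $D_\varphi$, so $\|\varphi\|_\Sch\le\|D_\varphi\|_\cb$.

(iii)$\iff$(iv) By continuity, and because $m$ has full support, the essential supremum in Lemma~\ref{l_swap} is a supremum. Interchanging the two suprema and using Lemma~\ref{l_smith}, we obtain
\[
\|\Lambda_\varphi\|_{\Sone}=C .
\]
If $C<\infty$, this gives (iv). Conversely, suppose that $\Lambda_\varphi$ takes values in $\Sone(X,Y)$. Being continuous into $\Stwo(X,Y)$, it is separately continuous into $\Sone(X,Y)$ by the closed graph theorem. It is therefore bounded, by the uniform boundedness principle, and $C<\infty$.

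This proves \cite[Theorem 3.6]{mptt}. It remains to add condition (v).

(v)$\implies$(iv) Let $v_i$ and $w_i$ be the coordinates of $v$ and $w$, and set $\xi_i(z,x)=v_i(x,z)\xi(z,x)$ and $\eta_i(y,z)=\overline{w_i(y,z)}\eta(y,z)$. Then
\[
\sum_i\|\eta_i\|_2\|\xi_i\|_2\le\|v\|_\infty\|w\|_\infty\|\eta\|_2\|\xi\|_2 ,
\]
so $\sum_iT_{\eta_i}T_{\xi_i}$ converges absolutely in the trace norm. By dominated convergence, its sum has the same kernel as $\Lambda_\varphi(T_\eta,T_\xi)$. Thus $\|\Lambda_\varphi\|_{\Sone}\le\|v\|_\infty\|w\|_\infty$.

(iii)$\implies$(v) Choose finite measures $\mu'$, $\nu'$, $m'$ equivalent to $\mu$, $\nu$, $m$. Let $E$ be the set of pairs $(p,q)\in L^2(\mu';\ell^2)\times L^2(\nu';\ell^2)$ with $\|p\|_\infty,\|q\|_\infty\le\sqrt C$. It is closed, and hence Polish. The map
\[
P:E\to L^2(\mu'\times\nu'),\quad P(p,q)(x,y)=\ip{p(x)}{q(y)},
\]
is continuous, as is the map $z\mapsto\varphi_z$ from $Z$ into $L^2(\mu'\times\nu')$. Hence
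\[
R=\{(z,(p,q))\in Z\times E:P(p,q)=\varphi_z\}
\]
is closed. By Theorem~\ref{th_gro}, its section over each $z$ is non-empty. Theorem~\ref{th_sel} gives a Borel map $z\mapsto(v_z,w_z)\in E$ with $P(v_z,w_z)=\varphi_z$ for almost all $z$.

Since $L^2(m';L^2(\mu';\ell^2))=L^2(\mu'\times m';\ell^2)$, there is a measurable function $v$ with $v(\cdot,z)=v_z$ for almost all $z$. Define $w$ similarly. By Fubini's theorem, (v) holds and $\|v\|_\infty\|w\|_\infty\le C$.

The norm equalities follow from the estimates obtained along the way.
\end{proof}

\begin{remark}
(a) Let $\varphi$ be any bounded Borel function on $X\times Y\times Z$. In Lemma~\ref{l_swap}, $k$ may be restricted to a countable $L^2$-dense subset of $\{k:\|T_k\|\le1\}$. A countable supremum commutes with an essential supremum, so
\[
\|\Lambda_\varphi\|_{\Sone}=\esssup_{z\in Z}\|\varphi_z\|_\Sch .
\]
If $C$ denotes this number and is finite, the set $R$ above is Borel and almost all of its sections are non-empty. Hence (iv) and (v) are still equivalent, with equality of norms. This is the theorem of Coine, Le Merdy and Sukochev \cite{CleMS} for integral kernels.

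(b) Let $X$ and $Y$ be arbitrary sets with counting measure, and let $Z$ be any locally compact Hausdorff space. Taking $m$ to be counting measure, the proof of the equivalence of (i)--(iv) is unchanged. Condition (v), with $\ell^2$ replaced by a sufficiently large Hilbert space, then follows from the discrete form of Theorem~\ref{th_gro} without any selection.
\end{remark}

\section{Convolution multipliers}\label{s_conv}

Both results of this section are instances of the following proposition.

\begin{proposition}\label{p_two}
Let $\alpha$ and $\alpha'$ be actions of a locally compact group $G$ on a von Neumann algebra $M\subseteq\cl B(\cl H)$. Let $F=(F(r))_{r\in G}$ be a family of normal completely bounded maps on $M$, each commuting with $\alpha_t$ and $\alpha'_t$ for all $t\in G$. The following are equivalent:
\begin{enumerate}[i.]
\item $F$ is an $\alpha$-multiplier;
\item $F$ is an $\alpha'$-multiplier.
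\end{enumerate}
Moreover, the correspondence $S_F^{\alpha'}\mapsto S_F^{\alpha}$ is completely isometric.
\end{proposition}

\begin{proof}
By symmetry, it suffices to show that (ii) implies (i) and that the correspondence is completely contractive. Write $\pi=\pi_\alpha$, $\pi'=\pi_{\alpha'}$, $N=M\rtimes_\alpha G$, $N'=M\rtimes_{\alpha'}G$ and $S'=S_F^{\alpha'}$.

Let $U\in N'\btens\cl B(L^2(G))$ be the unitary given by the function $t\mapsto u_t$. Then
\[
J:N\to N'\btens\cl B(L^2(G)),\quad J(x)=U\,(\pi'\otimes\id)(x)\,U^*,
\]
is an injective normal $*$-homomorphism. Since $u_tu_{r^{-1}t}^*=u_r$, we have $J(u_r)=u_r\otimes\lambda_r$. By (\ref{eq_point}) and covariance, $J(\pi(a))$ is the function $t\mapsto\pi'(\alpha'_t\alpha_{t^{-1}}(a))$. Denoting by $\gamma(a)\in M\btens\cl B(L^2(G))$ the function $t\mapsto\alpha'_t\alpha_{t^{-1}}(a)$, we obtain
\[
J(\pi(a)u_r)=(\pi'\otimes\id)(\gamma(a))\,(u_r\otimes\lambda_r).
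\]

For every $b\in M\btens\cl B(L^2(G))$,
\[
(S'\otimes\id)\big((\pi'\otimes\id)(b)\,(u_r\otimes\lambda_r)\big)=(\pi'\otimes\id)\big((F(r)\otimes\id)(b)\big)\,(u_r\otimes\lambda_r).
\]
Indeed, for elementary tensors this is the definition of $S'$, and both sides are normal in $b$. As $F(r)$ commutes with both actions, (\ref{eq_point}) gives $(F(r)\otimes\id)(\gamma(a))=\gamma(F(r)(a))$. Taking $b=\gamma(a)$, we conclude that
\[
(S'\otimes\id)\big(J(\pi(a)u_r)\big)=J\big(\pi(F(r)(a))u_r\big).
\]
Hence $S'\otimes\id$ leaves $J(N)$ invariant, and
\[
S_F^\alpha=J^{-1}\circ(S_F^{\alpha'}\otimes\id)\circ J
\]
is a normal completely bounded map satisfying (\ref{eq_hs}). Since $J$ is a complete isometry that does not depend on $F$, this formula gives $\|(S^\alpha_{F_{ij}})\|_\cb\le\|(S^{\alpha'}_{F_{ij}})\|_\cb$ for every matrix $(F_{ij})$ of such families.
\end{proof}

\subsection{Abelian case}

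Let $G$ be abelian, with dual group $\Gamma$, and let $G$ act on $\vN(\Gamma)$ by $\beta_s(\lambda_x)=x(s)\lambda_x$, $x\in\Gamma$. A bounded measurable function $\psi$ on $G\times\Gamma$ is \emph{admissible} if the functions $\psi(t,\cdot)$, $t\in G$, form a bounded subset of the Fourier--Stieltjes algebra $B(\Gamma)$. In that case, let $F_\psi(t)$ be the normal completely bounded map on $\vN(\Gamma)$ with $F_\psi(t)(\lambda_x)=\psi(t,x)\lambda_x$. Let $\Sconv(G)$ be the algebra of admissible functions $\psi$ for which $F_\psi$ is a $\beta$-multiplier, with the norm $\|S^\beta_{F_\psi}\|_\cb$. The following is \cite[Theorem 4.1]{mptt}; see also \cite[Section 5]{McK}.

\begin{theorem}
Let $\psi:G\times\Gamma\to\CC$ be admissible. The following are equivalent:
\begin{enumerate}[i.]
\item $\psi\in\Sconv(G)$;
\item $\psi\in B(G\times\Gamma)$.
\end{enumerate}
Moreover, the two norms agree.
\end{theorem}

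\begin{proof}
The maps $F_\psi(t)$ commute with $\beta$. By Proposition~\ref{p_two}, we may replace $\beta$ by the trivial action without changing norms. Thus (i) holds if and only if $\lambda_x\otimes\lambda_t\mapsto\psi(t,x)\lambda_x\otimes\lambda_t$ extends to a normal completely bounded map on $\vN(\Gamma\times G)$. This algebra is commutative, so the completely bounded norm of such a map equals its norm. Passing to preadjoints, (i) says that multiplication by $\psi$ is bounded on $A(G\times\Gamma)$. The result now follows from Theorem~\ref{th_wen} by taking Fourier transforms.
\end{proof}

\subsection{General case}

Now let $G$ be any locally compact group, and let $\beta$ be its action on $L^\infty(G)$ by left translation. For $\sigma\in M(G)$, let $\theta(\sigma)$ be the adjoint of the map $g\mapsto g*\sigma$ on $L^1(G)$, that is,
\[
\theta(\sigma)(h)(s)=\int_Gh(st)\,d\sigma(t),\quad h\in L^\infty(G).
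\]
The map $\theta(\sigma)$ is normal and completely bounded, leaves $C_0(G)$ invariant and commutes with $\beta$. Moreover, $\theta$ is an injective algebra homomorphism. For $\Lambda=\{\mu_t\}_{t\in G}\subseteq M(G)$, set $F_\Lambda(t)=\theta(\mu_t)$. Let $\Sconv(G)$ be the algebra of families $\Lambda$ for which $F_\Lambda$ is a $\beta$-multiplier, and write $S_{F_\Lambda}=S^\beta_{F_\Lambda}$. By Section~\ref{sss_hs}, applied to $A=C_0(G)$, this agrees with the definition in \cite{mptt}.

Let $\cl A=L^1(G)\projtens A(G)$, with the product $(f\otimes v)(g\otimes w)=(f*g)\otimes vw$. Its dual is $L^\infty(G)\btens\vN(G)$. A bounded operator $T$ on $\cl A$ is a \emph{right multiplier} if $T(pq)=p\,T(q)$ for all $p,q\in\cl A$. The completely bounded right multipliers form the space $\Mr(\cl A)$. As in \cite{mptt}, we identify them with their adjoints; this preserves all matrix norms, and the product is composition of the adjoints.

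\begin{lemma}\label{l_right}
A bounded operator $T$ on $\cl A$ is a right multiplier if and only if there is a family $\{\mu_t\}_{t\in G}\subseteq M(G)$ such that
\begin{equation}\label{eq_right}
T^*(h\otimes\lambda_t)=\theta(\mu_t)(h)\otimes\lambda_t,\quad h\in L^\infty(G),\ t\in G.
\end{equation}
The family is unique.
\end{lemma}

\begin{proof}
Let $\varepsilon_t:\cl A\to L^1(G)$ be the preadjoint of $h\mapsto h\otimes\lambda_t$, so that $\varepsilon_t(f\otimes v)=v(t)f$. The maps $\varepsilon_t$ are surjective homomorphisms. They separate the points of $\cl A$, because the operators $h\otimes\lambda_t$ span a weak* dense subspace of $\cl A^*$. Equation (\ref{eq_right}) states that
\[
\varepsilon_t(Tq)=\varepsilon_t(q)*\mu_t,\quad q\in\cl A,\ t\in G .
\]
This determines $\mu_t$. It also gives $\varepsilon_t(T(pq))=\varepsilon_t(p\,T(q))$ for all $t$, so that $T$ is a right multiplier.

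Conversely, let $T$ be a right multiplier. Fix $t\in G$ and $w\in A(G)$ with $w(t)=1$, and set $T_tg=\varepsilon_t(T(g\otimes w))$ for $g\in L^1(G)$. Since $A(G)$ is commutative, $(f\otimes w)(g\otimes v)=(f\otimes v)(g\otimes w)$. Applying $\varepsilon_tT$ to both sides gives
\[
f*\varepsilon_t(T(g\otimes v))=v(t)\,f*T_tg .
\]
Letting $f$ run through an approximate identity, we obtain $\varepsilon_tT=T_t\varepsilon_t$. Hence
\[
T_t(f*g)=\varepsilon_t\big(T((f\otimes w)(g\otimes w))\big)=f*T_tg .
\]
By Theorem~\ref{th_wen}, $T_tg=g*\mu_t$ for some $\mu_t\in M(G)$, and (\ref{eq_right}) follows.
\end{proof}

If $T\in\Mr(\cl A)$ and $\Lambda=\{\mu_t\}_{t\in G}$ is the family in (\ref{eq_right}), we write $\Lambda\in\Mr(\cl A)$ and $R_\Lambda=T^*$. The following is \cite[Theorem 4.4]{mptt}.

\begin{theorem}
Let $\Lambda=\{\mu_t\}_{t\in G}\subseteq M(G)$. The following are equivalent:
\begin{enumerate}[i.]
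\item $\Lambda\in\Sconv(G)$;
\item $\Lambda\in\Mr(L^1(G)\projtens A(G))$.
\end{enumerate}
Moreover, $R_\Lambda\mapsto S_{F_\Lambda}$ is a completely isometric algebra isomorphism between these two spaces.
\end{theorem}

\begin{proof}
By Lemma~\ref{l_right}, every element of $\Mr(\cl A)$ comes from a unique family $\Lambda$. By the same lemma, (ii) holds if and only if $F_\Lambda$ is a multiplier for the trivial action on $L^\infty(G)$, and the associated map on $L^\infty(G)\btens\vN(G)$ is then $R_\Lambda$. The maps $\theta(\mu_t)$ commute with $\beta$, so the equivalence and the complete isometry follow from Proposition~\ref{p_two}. The correspondence is multiplicative because, on both sides, the composition of the maps associated with $\{\mu_t\}_t$ and $\{\nu_t\}_t$ is the map associated with $\{\mu_t*\nu_t\}_t$.
\end{proof}

\end{document}
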